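# The exact strength of $\Delta^0_4$ determinacy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $\mathbf\Delta^0_4$ determinacy is equivalent over $\mathsf{ACA}_0$ to the statement that every true $\Pi^1_2$ sentence with real parameters holds in an $\omega$-model of full second-order arithmetic. We give the corresponding equivalence for every $\mathbf\Delta^0_n$ with $n\ge4$, and for $\mathbf\Delta^0_{\gamma+3}$ with $\gamma$ infinite. We also find the least level of $L$ containing winning strategies for all the lightface games. It is characterized by nestings of increasing elementarity.

## 1. Introduction

### Previous results

The reverse-mathematical strength of determinacy has been characterized for the following classes:

- $\Delta^0_1$ and $\Sigma^0_1$, by Steel [St];
- $\Delta^0_2$ and $\Sigma^0_2$, by Tanaka [Ta];
- $\Delta^0_3$, by MedSalem and Tanaka [MT];
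- $\Sigma^0_3$, by Hachtman [H2], building on Welch [W1, W2];
- $\Sigma^0_4$, and more generally $\Sigma^0_{1+\gamma+3}$, by Hachtman [H1], sharpening work of Friedman [Fr] and Martin [M2].

The first Borel class missing from this list is $\Delta^0_4$. It is also the first whose determinacy is unprovable in second-order arithmetic, $\mathsf Z_2$.

Montalbán and Shore [MS1] showed that $\mathsf Z_2$ proves determinacy for each finite level of the difference hierarchy on $\mathbf\Pi^0_3$, but not for all finite levels at once. Determinacy for all finite levels is equivalent to the existence, for every $n$, of $\beta$-models of $\Pi^1_n$ comprehension over every real [MS2]. It is also equivalent to syntactic $\Pi^1_3$ reflection for $\mathsf Z_2$ (Pacheco and Yokoyama [PY]). Aguilera and Kouptchinsky [AK] extended these results to finite differences at higher Borel levels.

These theorems give lower bounds for $\mathbf\Delta^0_4$, which is the union of all countable levels of the difference hierarchy. For an upper bound, Martin [M2, Chapter 1] proves $\mathbf\Delta^0_4$ determinacy from slightly more than $\mathsf Z_2$. To my knowledge, no exact characterization was known for any $\Delta^0_n$ with $n\geq4$.

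### Results

Fix a countable well-order $\gamma\ge0$. Real parameters $x$ are always assumed to compute its presentation. The class $\Delta^0_{1+\gamma+3}$ is $\Delta^0_{\gamma+4}$ for finite $\gamma$, and $\Delta^0_{\gamma+3}$ otherwise.

The theories $\mathsf{ZF}^-$ and $\mathsf{ZFC}^-$ omit Power Set and include Collection. Choice is taken as the well-ordering principle. Let $\mathrm{Pow}_\gamma$ say that the sequence $\langle V_{\omega+j}:j\le\gamma\rangle$ of iterated power sets exists, and put $\mathsf{ZFC}^-_\gamma=\mathsf{ZFC}^-+\mathrm{Pow}_\gamma$. All $\omega$-models are countable and come with their satisfaction relations.

A **nesting** relative to $x$ is a sequence $\alpha_0>\alpha_1>\cdots$ of limit ordinals above $\omega$ such that each $L_{\alpha_k}[x]$ satisfies $\mathrm{Pow}_\gamma$ and
$$L_{\alpha_k}[x]\prec_{\Sigma_k}L_{\alpha_{k-1}}[x]\qquad(k\ge1).$$
The finite nestings with entries below $\delta$ form a well-founded tree. Let $\rho^x(\delta)$ be its rank.

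**Theorem A** ($\mathsf{ATR}_0$). *The following are equivalent.*

1. *Every $\mathbf\Delta^0_{1+\gamma+3}$ game on $\omega$ is determined.*
2. *Every true $\Pi^1_2$ statement $\psi(x)$ holds in some $\omega$-model of $\mathsf{ZFC}^-_\gamma$ containing $x$.*
3. *For every $x$ and every countable ordinal $\xi$, there is a countable $\delta$ with $\rho^x(\delta)\ge\xi$.*

**Corollary B** ($\mathsf{ACA}_0$). *$\mathbf\Delta^0_4$ determinacy holds if and only if every true $\Pi^1_2$ statement $\psi(x)$ holds in some $\omega$-model of $\mathsf Z_2$ containing $x$.*

**Theorem C** ($\mathsf{ZFC}$). *Let $\gamma$ be computable, and let $\nu$ be least with $\rho^{\emptyset}(\nu)\ge\omega_1^{\mathrm{CK}}$.*

1. *$\nu$ is the least ordinal such that every lightface $\Delta^0_{1+\gamma+3}$ game has a winning strategy in $L_\nu$.*
2. *The subsets of $\omega$ in $L_\nu$ are exactly the $\Game\Delta^0_{1+\gamma+3}$ sets. These are the sets $\{n:\text{I wins }A_n\}$ with $A\subseteq\omega\times\omega^\omega$ in $\Delta^0_{1+\gamma+3}$.*

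The classes $\Delta^0_\lambda,\Delta^0_{\lambda+1},\Delta^0_{\lambda+2}$ for limit $\lambda$ are not treated here.

### Method

We start from Welch's idea in [W2]. A player looks for a descending sequence in the opponent's model of $V=L$, and only an infinite nesting can make the search fail. The same obstruction then measures the strength of determinacy. Welch's nestings have the fixed elementarity $\Sigma_2$. Aguilera and Welch have also used $\Sigma_n$-nestings (see the historical remarks in [W3]).

In our nestings the elementarity increases, and the intersection of an infinite nesting is a model of $\mathsf{ZF}^-$. The main new step, Theorem 3.2, shows that a cut satisfying $\mathsf{ZF}^-$ is the only obstruction to comparing two models in a $\Delta^0_4$ way.

Games in which the players play theories go back to [Fr, M2, MS1]. The projection argument in Lemma 3.1 was suggested by the strong cuts of Kirby and Paris [KP]. The combinatorics of Section 5 are due to Davis [Da], Martin [M2], and Montalbán and Shore [MS1]. We include that proof because we need it for arbitrary $\omega$-models.

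## 2. Preliminaries

Fix $x$. Write $L_\alpha$ for $L_\alpha[x]$, and write $z^{(j)}$ for the $j$th Turing jump of $z\oplus x$. A set of reals is $\Sigma^0_{1+j}(x)$ when membership of $z$ in it is uniformly $\Sigma^0_1$ in $z^{(j)}$. So it is $\Delta^0_{1+\gamma+3}(x)$ when membership is uniformly decidable from $z^{(\gamma+3)}$.

The language of set theory has a constant for $x$, which $\omega$-models must interpret correctly. Put
$$\mathsf{ZFL}=\mathsf{ZF}^-+(V=L[x])+\mathrm{Pow}_\gamma .$$
The $L[x]$ of a model of $\mathsf{ZFC}^-_\gamma$ satisfies $\mathsf{ZFL}$. Call a $\Sigma_1$ sentence **valid** if it holds in every $\omega$-model of $\mathsf{ZFL}$.

Sections 2–6 take place in $\mathsf{ATR}_0$. The inductions performed outside models are arithmetical in satisfaction relations and jump hierarchies. See [Si, VII.3–4] for constructibility in this theory.

A **level** is a set $L_\alpha$ with $\alpha>\omega$ a limit. Fix a sentence $\Lambda$, true in all levels, that expresses the following standard facts.

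- **(L1)** Extensionality, Pairing, Union and Infinity hold. The universe is the union of the continuous increasing hierarchy of transitive sets $L_a$, with $L_a\cap\mathrm{Ord}=a$ and no largest $a$. Each $L_a$ has a satisfaction relation, and $L_{a+1}$ consists of the definable subsets of $(L_a,\in,x\cap L_a)$.
- **(L2)** The canonical order $<_L$ is linear, extends $\in$, and has each $L_a$ as an initial segment.
- **(L3)** The hierarchy, the satisfaction relations and $<_L$ are given by fixed $\Sigma_1$ formulas. For limit $a>\omega$, these formulas are absolute to $L_a$, and $L_a$ satisfies (L1) and (L2).
- **(L4)** Suppose that $\omega\le\kappa\le a$ are limits, that $L_{a+\omega}$ exists, and that some subset of $L_\kappa$ lies in $L_{a+\omega}\setminus L_a$. Then every element of $L_{a+\omega}$ is definable there from parameters in $L_\kappa\cup\{L_\kappa\}$.

To see (L4), collapse the definable hull of these parameters. The hull contains the $<_L$-least such subset, and the collapse fixes it. By condensation, the collapsed hull is therefore $L_{a+\omega}$.

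A **premodel** is an $\omega$-model of $\Lambda$ in which every nonempty class definable with parameters has a $<_L$-least element. It is **pointed** if it has a largest limit ordinal and all its elements are definable without parameters.

The **levels of a premodel** $M$ are $M$ itself and the *proper* levels $L_a^M$, for $a>\omega$ a limit ordinal of $M$. A **segment** is a nonempty union of levels. Segments satisfy $\Lambda$, and isomorphisms between segments preserve the notions in (L3).

If $D=L_a^M$ with $a\geq\omega$ a limit, then $D^+=\bigcup_{k<\omega}L^M_{a+k}$ is a level of $M$. In particular, a segment with a largest limit ordinal is a level.

**Lemma 2.1.** *A premodel satisfying Collection satisfies $\mathsf{ZF}^-+V=L[x]$.*

*Proof.* Only Separation needs proof. Fix an ordinal $a_0$ and a finite list of formulas closed under subformulas. Let $a_{i+1}>a_i$ be least such that $L_{a_{i+1}}$ contains witnesses for all true existential formulas on the list with parameters in $L_{a_i}$. It exists by Collection.

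The map $i\mapsto a_i$ is definable, and it is total because $\omega$ is standard. By Collection it is bounded, so it has a supremum $a$. The formulas on the list are absolute to $L_a$. Separation for them follows from (L1). ∎

## 3. Comparing two models

Bars mark objects on the side of the second model, and $H'$ is the Turing jump of $H$.

**Lemma 3.1.** *Let $M,N$ be pointed premodels whose elementary diagrams are computable in $H$. Assume:*

$(\ast)$ *Every nonempty $H'$-c.e. subset of $M$ or of $N$ has a $<_L$-least element.*

*Let $B=L_\kappa^M$ and $\bar B=L_{\bar\kappa}^N$, where $\kappa,\bar\kappa\geq\omega$ are limits. Let $\pi:B\to\bar B$ be an $H$-c.e. isomorphism.*

*Then $\pi$ extends to an isomorphism $\pi^+:C\to\bar C$ between segments, with $B\in C$. It is $H'$-c.e., uniformly in $\kappa,\bar\kappa$ and an index for $\pi$, and it has the following properties.*

(a) *If $\pi$ extends to an isomorphism between segments $E$ and $\bar E$ with $B\in E$, then every subset of $B$ in $E$ belongs to $C$.*

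(b) *If $C\ne M$ and $\bar C\ne N$, then $C\models\mathsf{ZF}^-$.*

*Proof.* Call a level $D$ of $M$ **small** if $B\in D$ and every element of $D$ is definable in $D$ from parameters in $B\cup\{B\}$. The level $M$ is small. For proper levels, smallness is definable from $B$, and it is absolute to any segment having the level as an element. Define small levels of $N$ in the same way, using $\bar B$.

Small levels $D,\bar D$ **match** if
$$D\models\theta(p,B)\iff\bar D\models\theta(\pi p,\bar B)$$
for every formula $\theta$ and every tuple $p$ from $B$. Failure to match is $H$-c.e., so **matching is decidable in $H'$**.

Two small levels match exactly when some isomorphism between them extends $\pi$. That isomorphism is unique and uniformly $H$-c.e.

Any two of these isomorphisms agree on their common domain. Otherwise $(\ast)$ gives a least point of disagreement. The maps agree on its elements and have transitive ranges, which contradicts Extensionality. Let $\pi^+:C\to\bar C$ be the union of all these isomorphisms. It is uniformly $H'$-c.e.

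We note the following fact.

(1) *If $D,\bar D$ are matching proper levels, or are $B,\bar B$, then $D^+$ and $\bar D^+$ match.*

Indeed, $D$ is definable in $D^+$ from its largest limit ordinal, and each element of $D^+$ is definable from $D$ and elements of $D$. So $D^+$ is small, and likewise $\bar D^+$. The isomorphism extends through each step of the hierarchy, because the two $\omega$-models have the same formulas. In particular, $B\in C$.

**Proof of (a).** Let $s\in E\setminus B$ be a subset of $B$, and let $D\subseteq E$ be the least level containing $s$. Then $D=(L_a^M)^+$ for a limit $a\ge\kappa$ with $s\notin L_a^M$. This level is small, by (L4) or because $D=M$. Its image in $\bar E$ is a segment with a largest limit ordinal, hence a level. That level is small and matches $D$. Thus $s\in C$.

**Proof of (b).** Assume $C\ne M$ and $\bar C\ne N$. All matched levels are then proper, so (1) gives:

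(2) *Every matched level of $M$ is an element of $C$, and similarly for $N$ and $\bar C$.*

Write $\bar p$ for $\pi^+(p)$. Call $R\subseteq C^m$ **shared** if there are relations $r$ and $\bar r$, definable with parameters in $M$ and $N$ respectively, such that
$$R(p)\iff r(p)\iff\bar r(\bar p)\qquad(p\in C^m).$$
The parameters may lie outside $C$ and $\bar C$.

*Claim. Every relation definable over $C$ is shared.*

Atomic relations are shared, and Boolean combinations of shared relations are shared. It remains to treat projection. Let $R(p,y)$ be shared through $r$ and $\bar r$.

Let $F(p)$ be the least small level of $M$ containing some $y$ with $r(p,y)$. If there is no such $y$, put $F(p)=M$. Define $\bar F$ in $N$ from $\bar r$. Representing the top level by a special symbol, these functions are definable in their models, and so are $H$-computable. For $p\in C^m$ we have

(3) $\quad\exists y\in C\ R(p,y)\iff F(p)\text{ and }\bar F(\bar p)\text{ match}\iff F(p)\in C.$

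To prove this, suppose first that there is a witness in $C$. It lies in a matched level, so $F(p)\in C$ by (2). The map $\pi^+$ sends the small levels in $C$ onto those in $\bar C$, preserving their order and whether they contain a witness. Hence $\pi^+(F(p))=\bar F(\bar p)$, and these levels match. Next, matching implies $F(p)\in C$ by (2). Finally, if $F(p)\in C$, then $F(p)\neq M$, so $F(p)$ contains a witness, and this witness is in $C$.

Now consider the set of levels
$$\{F(p):p\in C^m,\ F(p)\text{ and }\bar F(\bar p)\text{ do not match}\}\cup\{M\}.$$
It is $H'$-c.e., so by $(\ast)$ it has a least member $D_0$. By (3), $D_0\notin C$, and hence $C\subseteq D_0$. It follows that, for $p\in C^m$,
$$\exists y\in C\ R(p,y)\iff F(p)\in D_0 .$$
The right side is definable in $M$. The symmetric argument gives a definition in $N$. This proves the claim.

Since $C$ is a $<_L$-initial segment of $M$, the claim shows that nonempty definable classes of $C$ have least elements. So $C$ is a premodel. By Lemma 2.1, it remains to prove Collection.

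Suppose Collection fails in $C$ for $\theta$. Let $(u,q)$ be the $<_L$-least pair such that
$$C\models\forall v\in u\,\exists y\,\theta(v,q,y)$$
but no set in $C$ contains witnesses for all $v\in u$. Form $F$ as above for the shared relation defined by $\theta$.

The levels $F(v,q)$, for $v\in u$, belong to $C$ and are unbounded in it. Their union is therefore $C$. So $C$ is definable in $M$, and hence is a level of $M$. By symmetry, $\bar C$ is a level of $N$.

Let $X$ be the set of elements definable in $C$ from parameters in $B\cup\{B\}$. A small level that belongs to $X$ is a subset of $X$. We have $u,q\in X$. The least small level containing $u$ is in $C$ by (2), and so is in $X$. Thus $u\subseteq X$.

For $v\in u$, the level $F(v,q)$ is definable in $C$ from $v,q,B$. So it too is a subset of $X$. Hence $X=C$, and $C$ is small. Through $\pi^+$, the level $\bar C$ is also small and matches $C$. Now (2) gives $C\in C$, a contradiction. ∎

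**Theorem 3.2 (Comparison).** *Let $M,N$ be pointed premodels with elementary diagrams computable in $z$. At least one of the following holds.*

1. *$z^{(\gamma+1)}$ computes an infinite $<_L$-descending sequence in $M$ or in $N$.*
2. *One of the models is isomorphic to a level of the other.*
3. *Some segment of $M$ satisfies $\mathsf{ZFL}$.*

*Proof.* Suppose that 1 and 2 fail. From an enumeration of a nonempty set with no least element, one can compute a descending sequence. So $(\ast)$ holds with $H=z^{(j)}$ for every $j\le\gamma$.

We construct increasing isomorphisms $\pi_j:B_j\to\bar B_j$ for $j\le\gamma+1$, with $\pi_j$ c.e. in $z^{(j)}$. Let $\pi_0$ be the isomorphism between the two copies of $L_\omega$. Put $\pi_{j+1}=\pi_j^+$, and take unions at limits. We check that the construction can be continued.

At no stage is $B_j=M$ or $\bar B_j=N$. Otherwise one model would be isomorphic to a segment of the other. That segment would have a largest limit ordinal and so be a level, giving 2.

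For $j\le\gamma$, the complement of $B_j$ is computable in $z^{(j+1)}$. So there is a least ordinal $\kappa_j$ of $M$ outside $B_j$. It is a limit, and $B_j=L^M_{\kappa_j}$. The same holds in $N$, so Lemma 3.1 applies.

Given an index for $\pi_j$, the oracle $z^{(j+2)}$ finds $\kappa_j$ and $\bar\kappa_j$, and hence an index for $\pi_{j+1}$. This is uniform in $j$. By effective transfinite recursion, at a limit $\lambda$ the oracle $z^{(\lambda)}$ uniformly computes all earlier indices. It therefore enumerates $\pi_\lambda$.

Let $E=B_{\gamma+1}$. By Lemma 3.1(b), $E\models\mathsf{ZF}^-$, and $E\models V=L[x]$ as it is a segment. By Lemma 3.1(a), every subset of $B_j$ in $E$ belongs to $B_{j+1}$. Induction on $j\le\gamma$ now shows that every element of $E$ of rank less than $\omega+j$ belongs to $B_j$. Since $B_\gamma\in E$, Separation and Replacement in $E$ give $\mathrm{Pow}_\gamma$. ∎

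## 4. The game

**Theorem 4.1.** *For every valid $\Sigma_1$ sentence $\varphi$ there is a $\Delta^0_{1+\gamma+3}(x)$ game $G_\varphi$ with the following property. If a level $K=L_{\alpha+\omega}$ satisfies $\neg\varphi$, then no element of $K$ definable in $K$ without parameters is a winning strategy for either player.*

*Proof.* The players produce, bit by bit, sets of sentences $t_{\rm I}$ and $t_{\rm II}$. Call $t$ **legal** if it is the complete theory of a premodel that has a largest limit ordinal and satisfies $\neg\varphi$.

Legality is $\Pi^0_2(x)$. It says that $t$ is complete and consistent, contains the required axioms and the diagram of $x$, and contains a numerical instance of each of its sentences of the form $\exists n\in\omega\,\theta(n)$. For legal $t$, the definable elements of any model of $t$ form a pointed premodel $M_t$. Its elementary diagram is uniformly computable from $t$.

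If $t_{\rm I}$ is illegal, I loses. If only $t_{\rm II}$ is illegal, II loses. For a play $z$ in which both are legal, write $M_{\rm I},M_{\rm II}$ for the two models, and consider these conditions:

- $U_{\rm I}$: either $t_{\rm I}=t_{\rm II}$, or $t_{\rm II}\in M_{\rm I}$, or $z^{(\gamma+1)}$ computes a descending sequence in $M_{\rm II}$.
- $U_{\rm II}$: either $t_{\rm I}\in M_{\rm II}$, or $z^{(\gamma+1)}$ computes a descending sequence in $M_{\rm I}$.

Both conditions are $\Sigma^0_3$ in $z^{(\gamma+1)}$, hence $\Sigma^0_1$ in $z^{(\gamma+3)}$.

At least one of them holds, by Theorem 3.2. Alternative 3 of that theorem is impossible, since segments inherit $\neg\varphi$ and $\varphi$ is valid. In alternative 2, either the theories are equal, or one is the theory of a proper level of the other model and so belongs to that model.

Using $z^{(\gamma+3)}$, search for a witness to either condition. The player whose condition is verified first wins. The search always terminates, so the game is $\Delta^0_{1+\gamma+3}(x)$.

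Let $\sigma\in K$ be a strategy definable in $K$. Let the opponent play $t=\mathrm{Th}(K)$, which is legal, and let $u$ be the response of $\sigma$. Since $\sigma\le_Tt$, we have $u\le_Tt$. If $u$ is illegal, then $\sigma$ loses. If $u$ is legal, every clause that could make $\sigma$ win fails:

- $M_t$ is well-founded, so it has no descending sequence.
- If $t\in M_u$, then its jump $t'$ is in $M_u$. This gives $t'\le_Tu\le_Tt$, which is impossible.
- If $\sigma$ is a strategy for I and $u=t$, then II has copied I's moves. So $t\le_T\sigma$, and $t$ is definable in $K$, contrary to Tarski's theorem.

Thus $\sigma$ is not winning. ∎

## 5. Determinacy in $\omega$-models

**Theorem 5.1.** *If $A$ is $\Delta^0_{1+\gamma+3}(x)$, then every $\omega$-model of $\mathsf{ZFL}$ satisfies "$A$ is determined".*

The hypothesis is that the two definitions of $A$ really are equivalent. Their equivalence inside the model would not suffice.

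### A presentation of the payoff

For $s\in\omega^{<\omega}$, let $X_s$ be player II if $|s|$ is even, and player I otherwise. Let $Y_s$ be the other player. For nonempty $s$, let $s^-$ be its immediate predecessor.

**Lemma 5.2.** *There are an $x$-computable well-founded tree $W$ and sets $P_s$, for $s\in W$, with the following properties. Membership of $z$ in $P_s$ is uniformly $\Pi^0_2$ in $z^{(\gamma)}$, the set $P_\emptyset$ contains all plays, and*

$(\dagger)$ *every play in $P_s$ won by $Y_s$ belongs to $P_{s^\frown j}$ for some $s^\frown j\in W$.*

*Proof.* Being the jump hierarchy of $z\oplus x$ through stage $\gamma+2$ is a $\Pi^0_2(x)$ condition. Adjoining least witnesses gives an $x$-computable tree $J$ whose branches correspond bijectively to reals $z$. The branch $f_z$ is uniformly Turing equivalent to $z^{(\gamma+2)}$.

The winner of $z$ is uniformly $\Delta^0_2$ in $f_z$. By the limit lemma, there is an $x$-computable $g:J\to\{\mathrm I,\mathrm{II}\}$ such that $\lim_n g(f_z{\restriction}n)$ is the winner of $z$. We may take $g(\emptyset)=\mathrm{II}$.

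The condition $u\subset f_z$ is $\Sigma^0_3$ in $z^{(\gamma)}$. Write it as $\exists i\,(z\in P(u,i))$, where the sets $P(u,i)$ are uniformly $\Pi^0_2$ in $z^{(\gamma)}$.

Let $W$ consist of the sequences $s=((u_1,i_1),\dots,(u_m,i_m))$ such that $\emptyset=u_0\subsetneq u_1\subsetneq\dots\subsetneq u_m$ lie in $J$ and the values $g(u_k)$ alternate. For nonempty $s$, put $P_s=P(u_m,i_m)$.

An infinite branch of $W$ would give a branch of $J$ along which $g$ has no limit. So $W$ is well-founded. If $Y_s$ wins $z\in P_s$, then $g(u_m)=X_s$, while $g(u)=Y_s$ for some longer $u\subset f_z$. This gives $(\dagger)$. ∎

Fix an $\omega$-model $K\models\mathsf{ZFL}$. It computes the jump hierarchies of its reals along $\gamma+3$ correctly, so $(\dagger)$ holds in $K$.

We use Martin's unravelling theorem with its usual count of power sets ([M1], [M2, Chapter 2]; see also [AK, §4]). It is not needed when $\gamma=0$.

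> In $\mathsf{ZFL}$, given countably many $\mathbf\Sigma^0_{1+\gamma}$ sets, there are a pruned tree $T$ of size at most $|V_{\omega+\gamma}|$ and a continuous map $h:[T]\to\omega^\omega$ such that the preimages of the given sets are open. Moreover, for every Borel set $A$, if the game $h^{-1}A$ on $T$ is determined, then so is $A$.

Apply this in $K$, and pull back $A$ and the sets $P_s$. We may then assume that the game is played on a pruned tree $T\in K$, that each $P_s$ is $G_\delta$, and that $(\dagger)$ holds. We now work in $K$, making all choices by $<_L$.

### Good arenas

An **arena** is a set $S$ of positions extending a root in $S$, closed under initial segments down to that root, and having no terminal positions. Write $[S]$ for its plays, and put $S_p=\{q\in S:q\supseteq p\}$. An **$X$-subarena** of $S$ is an arena contained in $S$, with the same root, that restricts only the moves of player $X$.

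We use the basic fact about open games. Suppose $Y$ cannot force reaching a given target from the root of $S$. Consider the positions reached without ever entering one from which $Y$ can force this. They form an $X$-subarena, which we call the *avoiding subarena*. Only $X$ can leave it, and after such a move $Y$ can force reaching the target.

By recursion on $|s|$, call an arena $U$ **$s$-good** if:

- **(G1)** $Y_s$ wins every play in $[U]\cap P_s$;
- **(G2)** if $s\ne\emptyset$, no $X_s$-subarena of $U$ is $s^-$-good.

Call $S$ **$s$-safe** if it has no $s$-good $Y_s$-subarena. Thus (G2) says that $U$ is $s^-$-safe. Call $S$ **everywhere $s$-safe** if every $S_p$ is $s$-safe.

For each fixed length of $s$, these are first-order notions. Their complexity depends on the length of $s$, and not on its rank in $W$. The next three lemmas are schemes, with one instance for each length.

**Lemma 5.3 (Gluing).** *Let $U$ be an arena and $D\subseteq U$. For $d\in D$, let $R^d$ be an $s$-good $X_s$-subarena of $U_d$, and suppose these are pairwise disjoint. If $Y_s$ wins every play in $[U]\setminus\bigcup_d[R^d]$, then $U$ is $s$-good.*

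*Proof.* We use induction on $|s|$. Condition (G1) is immediate. Let $s\neq\emptyset$, and put $r=s^-$, $X=X_s$ and $Y=Y_s$. Suppose, for a contradiction, that $V$ is an $r$-good $X$-subarena of $U$.

For $d\in D\cap V$, consider the game in $V_d$ in which $Y$ tries to reach a position outside $R^d$. Let $D_0$ be the set of $d$ for which he cannot force this. For $d\in D_0$, let $V^d$ be the avoiding subarena.

The arena $V^d$ is contained in $R^d$ and restricts none of $Y$'s moves in $U$. So it is an $X$-subarena of $R^d$, and by (G2) for $R^d$ it is not $r$-good. But it inherits (G1) for $r$ from $V$. Hence, if $d\in D_0$, then $r\ne\emptyset$ and $V^d$ has an $r^-$-good $Y$-subarena $Q^d$.

Define a $Y$-subarena $Q$ of $V$ as follows.

- Outside the sets $R^d$, player $Y$ is unrestricted.
- On reaching $d\in D\setminus D_0$, he forces the play out of $R^d$.
- On reaching $d\in D_0$, he follows $Q^d$ while the play remains in $V^d$. If $X$ leaves $V^d$, he forces the play out of $R^d$.

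A play of $Q$ that lies in no $[Q^d]$ lies in no $[R^d]$, and so is won by $Y$.

If $r=\emptyset$, then $D_0$ is empty, and $Y$ wins every play of $Q$. But (G1) for $V$ says that $Y_r=X$ wins these plays, a contradiction.

If $r\ne\emptyset$, the arenas $Q^d$ with $d\in D_0\cap Q$ are disjoint $r^-$-good $X$-subarenas of the arenas $Q_d$. Since $X_{r^-}=X$, the induction hypothesis shows that $Q$ is $r^-$-good. This contradicts (G2) for $V$. ∎

**Lemma 5.4.** *Every $s$-safe arena $S$ has an everywhere $s$-safe $X_s$-subarena.*

*Proof.* Call $p\in S$ *bad* if $S_p$ has an $s$-good $Y_s$-subarena, and in that case choose one, $Q^p$. By gluing, $p$ is bad if $Y_s$ moves at $p$ and some successor is bad. It is also bad if $X_s$ moves at $p$ and all successors are bad. So the positions with no bad initial segment form an $X_s$-subarena $S'$.

Suppose $Q$ is an $s$-good $Y_s$-subarena of some $S'_p$. Whenever $X_s$ can move from a position of $Q$ to a position $q\in S\setminus S'$, attach $Q^q$. The result is a $Y_s$-subarena of $S_p$. It is $s$-good by gluing, applied to $Q$ and the attached arenas. Thus $p$ is bad, a contradiction. ∎

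For nonempty $t\in W$, let $\Phi(t)$ be the statement that **no arena is both $t^-$-safe and $t$-safe**.

Suppose $\Phi(t)$ holds, and let $s=t^-$. Every $s$-safe arena then has a $t$-good $X_s$-subarena, which is again $s$-safe by (G2). Together with Lemma 5.4, this gives:

$(\ddagger)$ *Every $s$-safe arena has an everywhere $s$-safe $X_s$-subarena in which $X_s$ wins all plays belonging to $P_t$.*

**Lemma 5.5.** *Let $t\in W$ be nonempty. If $\Phi(t^\frown j)$ holds for all $t^\frown j\in W$, then $\Phi(t)$ holds.*

*Proof.* Put $s=t^-$, $X=X_s=Y_t$ and $Y=Y_s=X_t$. Let $S$ be $t$-safe. We construct an $s$-good $Y$-subarena $U$ of $S$. Choose sets $O_j$ of positions, closed under extension, such that $P_t$ consists of the plays meeting every $O_j$.

Player $Y$ proceeds in stages. Stage $j$ begins at a position $d$ with a $t$-safe $Y$-subarena of $S_d$. Stage $0$ begins at the root, with $S$.

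First he refines the current arena to an everywhere $t$-safe $Y$-subarena $H^d$. If $t^\frown j\in W$, he uses $(\ddagger)$ for $t^\frown j$ to ensure that he wins every play in $[H^d]\cap P_{t^\frown j}$. The target of the stage is the set of positions in $O_j$ properly extending $d$. If he can force reaching it in $H^d$, he does so.

Otherwise, let $R^d$ be the avoiding $X$-subarena of $H^d$. It has no play in $P_t$, so it satisfies (G1) for $t$. It is not $t$-good, since $H^d$ is $t$-safe. Hence it has an $s$-good $Y$-subarena $Q^d$. Player $Y$ follows $Q^d$ while the play remains in $R^d$. If $X$ leaves $R^d$, he forces reaching the target within $H^d$.

When the target is first reached, at a position $e$, stage $j+1$ begins with the arena $(H^d)_e$. This defines $U$.

Each $Q^d$ is an $X$-subarena of $U_d$. These arenas are pairwise disjoint, because $Q^d$ contains no target position of its stage.

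A play of $U$ lying in no $[Q^d]$ completes every stage. It therefore lies in $P_t$, and in $[H^d]$ for each of its stages. If $X$ won it, then $(\dagger)$ would put it in some $P_{t^\frown j}$, contrary to the choice made at stage $j$. So $Y$ wins it. By gluing, $U$ is $s$-good. ∎

*Proof of Theorem 5.1.* Step outside $K$. Using its satisfaction relation, form the set of nonempty $t\in W$ for which the appropriate instance $\Phi(t)$ fails in $K$. By Lemma 5.5, each member of this set has a child in the set. Since $W$ really is well-founded, the set is empty.

Return to $K$. If $T$ is not $\emptyset$-safe, then I has a subarena in which he wins every play, and hence a winning strategy.

Suppose $T$ is $\emptyset$-safe. Player II first passes to an everywhere $\emptyset$-safe subarena. At each position of length $j$ with $\langle j\rangle\in W$, she refines her current arena using $(\ddagger)$ for $\langle j\rangle$. She wins every resulting play that lies in some $P_{\langle j\rangle}$. By $(\dagger)$ she wins all the other resulting plays too. ∎

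## 6. Nestings

**Lemma 6.1.** *Let $a_0>a_1>\cdots$ be an infinite sequence whose finite initial segments are nestings in a premodel $M$. Then $C=\bigcap_kL^M_{a_k}$ satisfies $\mathsf{ZFL}$.*

*Proof.* For $m\ge k$ we have $L_{a_m}\prec_{\Sigma_k}L_{a_k}$. Suppose a $\Sigma_k$ formula with parameters in $C$ has a solution in $L_{a_k}$. It then has one in every such $L_{a_m}$, so its $<_L$-least solution lies in $C$. By the Tarski–Vaught test, $C\prec_{\Sigma_k}L_{a_k}$.

Thus each statement with parameters in $C$ has the same truth value in $C$ as in $L_{a_k}$ for all large $k$. In particular, $C$ is a premodel satisfying $\mathrm{Pow}_\gamma$.

Suppose $C\models\forall v\in u\,\exists y\,\theta$. For large $k$, the set $w=L_{a_{k+1}}$ witnesses
$$L_{a_k}\models\exists w\,\forall v\in u\,\exists y\in w\,\theta.$$
Hence $C$ satisfies this statement too. So Collection holds, and Lemma 2.1 applies. ∎

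**Lemma 6.2.** *If $\varphi$ is valid, there is a countable $\xi$ such that $\rho^x(\delta)<\xi$ for every countable level $L_\delta\models\neg\varphi$. In $\mathsf{ZFC}$, $\xi$ can be taken $x$-computable.*

*Proof.* Consider the following property of a tree $Q\subseteq\omega^{<\omega}$: there are a premodel $M\models\neg\varphi$ and a map from $Q$ to the finite nestings of $M$ that preserves length and extension.

This property is $\Sigma^1_1(x)$. No ill-founded tree has it, since Lemma 6.1 would give an $\omega$-model of $\mathsf{ZFL}+\neg\varphi$. By $\Sigma^1_1$ boundedness [Si, V.6], the ranks of trees with the property have a countable bound. The effective form of boundedness gives an $x$-computable bound. If $L_\delta\models\neg\varphi$, then a copy of the tree of nestings below $\delta$ has the property. ∎

**Lemma 6.3.** *If $K$ is an $\omega$-model of $\mathsf{ZFL}$ and $\xi$ is an ordinal in its well-founded part, then $K\models\exists\delta\,(\rho^x(\delta)\ge\xi)$.*

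*Proof.* In $K$, let $\alpha$ range over the heights of levels satisfying $\mathrm{Pow}_\gamma$, and define
$$\rho_k(\delta)=\sup\{\rho_{k+1}(\alpha)+1:\alpha<\delta,\ L_\alpha\prec_{\Sigma_k}L_\delta\}.$$
Then $\rho_0=\rho^x$. For each $k$, let $\Theta_k(\eta)$ be the formula
$$\forall\zeta<\eta\ \exists\alpha\,\bigl(L_\alpha\prec_{\Sigma_k}V\ \wedge\ \rho_{k+1}(\alpha)\ge\zeta\bigr).$$

Suppose $\Theta_k(\eta)$ holds in $K$. Collection bounds the required witnesses $\alpha$. Reflection gives a level $L_\delta\prec_{\Sigma_k}V$ above this bound that satisfies $\mathrm{Pow}_\gamma$. For this $\delta$ we have $\rho_k(\delta)\ge\eta$.

It follows that if $K\models\Theta_{k+1}(\zeta)$ for every $\zeta<\eta$, then $K\models\Theta_k(\eta)$. By external induction on $\eta\le\xi$, we get $K\models\Theta_k(\eta)$ for all $k$. Now apply the preceding paragraph to $\Theta_0(\xi)$. ∎

## 7. Proofs of the main results

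Every $\Sigma^1_2(x)$ statement says that, for some real $y$, a certain tree computable from $x\oplus y$ is well-founded. Its **$\Sigma_1$ form** says that there are such a $y$ and an ordinal rank function on the tree. The two forms are equivalent in $\mathsf{ZFC}^-$. If a level satisfies the $\Sigma_1$ form, then the original statement is true. Conversely, by Shoenfield's theorem, which is provable in $\Pi^1_1\text{-}\mathsf{CA}_0$ [Si, VII.4], the $\Sigma_1$ form of a true statement holds in some level.

### Proof of Theorem A

We use a fourth statement:

4. *For every $x$, every valid $\Sigma_1$ sentence holds in some countable level $L_\alpha[x]$.*

**1 implies 4.** Statement 1 implies $\Pi^1_1\text{-}\mathsf{CA}_0$ [Ta]. Let $\varphi$ be valid. The game $G_\varphi$ is determined, and this is a $\Sigma^1_2(x)$ statement. So some level $L_\alpha$ contains a strategy together with a rank function certifying that it wins. The $<_L$-least such pair is definable in $L_{\alpha+\omega}$. By Theorem 4.1, $L_{\alpha+\omega}\models\varphi$.

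**4 implies 1.** Let $A$ be $\Delta^0_{1+\gamma+3}(x)$. By Theorem 5.1, the $\Sigma_1$ form of "$A$ is determined" is valid. It therefore holds in a level, so $A$ is determined.

**4 implies 2.** Suppose $\psi(x)$ holds in no $\omega$-model of $\mathsf{ZFC}^-_\gamma$ containing $x$. Then the $\Sigma_1$ form of $\neg\psi(x)$ is valid. It holds in a level, so $\psi(x)$ is false.

**2 implies 3.** The existence of a countable $\delta$ with $\rho^x(\delta)\ge\xi$ is $\Sigma^1_2$ in $x$ and a code for $\xi$. Let $K$ be any $\omega$-model of $\mathsf{ZFC}^-_\gamma$ containing these reals. Lemma 6.3, applied to $L[x]^K$, gives a suitable $\delta$ in $K$. Collapsing a countable hull in $K$ that includes $\xi+1$ gives one that is countable in $K$. So the $\Sigma^1_2$ statement holds in every such $K$. By 2, its negation cannot be true.

**3 implies 4.** Let $\varphi$ be valid, and take $\xi$ from Lemma 6.2. Choose a countable limit $\delta>\omega$ with $\rho^x(\delta)\ge\xi$. Then $L_\delta\models\varphi$. ∎

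### Proof of Corollary B

Both statements imply $\mathsf{ATR}_0$. For determinacy, this is Steel's theorem. For reflection, note that the failure of a given instance of arithmetical transfinite recursion is a $\Pi^1_1$ statement about its parameters. It cannot hold in an $\omega$-model of $\mathsf Z_2$.

The reals of an $\omega$-model of $\mathsf{ZFC}^-$ form an $\omega$-model of $\mathsf Z_2$. Conversely, an $\omega$-model of $\mathsf Z_2$ containing $x$ interprets an $\omega$-model of $\mathsf{ZF}^-+V=L[x]$ whose reals form a $\beta$-submodel of it ([Si, Chapter VII]; see also [MS1]). Statements that are $\Pi^1_2(x)$ pass down to this submodel. So the reflection statement is equivalent to statement 2 of Theorem A for $\gamma=0$. ∎

### Proof of Theorem C

Take $x=\emptyset$. Statement 4 is true, by Borel determinacy and Theorem A. For valid $\varphi$, let $\alpha_\varphi$ be the height of the least level satisfying $\varphi$. By condensation, $L_{\alpha_\varphi}$ is pointwise definable.

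Let $\varphi^+$ say that some set is a level satisfying $\varphi$. This $\Sigma_1$ sentence is valid by reflection, and $\alpha_{\varphi^+}=\alpha_\varphi+\omega$. We claim that
$$\nu=\sup\{\alpha_\varphi:\varphi\text{ is valid}\}.$$

Lemma 6.2, applied to $\varphi^+$, gives $\rho^\emptyset(\alpha_\varphi)<\omega_1^{\rm CK}$. So $\alpha_\varphi<\nu$.

Conversely, let $\xi$ be a computable well-order. Consider the $\Sigma_1$ sentence saying that the finite descending sequences in $\xi$ can be mapped into the nestings below some ordinal, preserving length and extension. It is valid by Lemma 6.3. Hence $\rho^\emptyset(\alpha_\varphi)\ge\xi$ for some valid $\varphi$. This proves the claim.

**Part 1.** By Theorem 5.1, the $\Sigma_1$ form of the determinacy of any lightface game in the class is valid. So the game has a winning strategy in $L_\nu$.

For minimality, let $\varphi$ be valid and put $K=L_{\alpha_\varphi+\omega}$. Every element of $L_{\alpha_\varphi}$ is definable in $K$, and $K\models\neg\varphi^{++}$. By Theorem 4.1, $G_{\varphi^{++}}$ has no winning strategy in $L_{\alpha_\varphi}$.

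**Part 2.** Let $A\subseteq\omega\times\omega^\omega$ be $\Delta^0_{1+\gamma+3}$. By Theorem 5.1 and Collection, every $\omega$-model of $\mathsf{ZFL}$ satisfies that there is a sequence of winning strategies for the games $A_n$. This is a $\Sigma^1_2$ statement. So such a sequence lies in $L_\nu$, and hence so does $\{n:\text{I wins }A_n\}$.

Conversely, let $a\subseteq\omega$ belong to $L_{\alpha_\varphi}$, with $\varphi$ valid. Let $\theta$ define membership in $a$ over $K=L_{\alpha_\varphi+\omega}$. In the game $A_n$, the players must play theories that are legal for $G_{\varphi^{++}}$ and contain $\varphi^+$. In addition, I's theory must contain $\theta(n)$, and II's must contain $\neg\theta(n)$. Violations are treated as in Theorem 4.1.

If both players comply, their models are not isomorphic. Neither is isomorphic to a proper level of the other, since both satisfy $\varphi^+\wedge\neg\varphi^{++}$. No segment of either satisfies $\mathsf{ZFL}$, since $\varphi^{++}$ is valid. By Theorem 3.2, $z^{(\gamma+1)}$ computes a descending sequence in one of them. Search for an index of such a sequence using $z^{(\gamma+3)}$, and let the owner of the first model exposed lose.

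These games are uniformly $\Delta^0_{1+\gamma+3}$. The player who is allowed to play $\mathrm{Th}(K)$ wins by doing so. Hence I wins $A_n$ exactly when $n\in a$. ∎
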